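\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\Da}{\mathcal{D}}
\newcommand{\Ea}{\mathcal{E}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\Ga}{\mathcal{G}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Ka}{\mathcal{K}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Ma}{\mathcal{M}}
\newcommand{\Na}{\mathcal{N}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\Ua}{\mathcal{U}}
\newcommand{\Va}{\mathcal{V}}
\newcommand{\Xa}{\mathcal{X}}
\newcommand{\uu}{\mathsf{u}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Floquet-type formulae for arbitrary\\ Riccati matrix difference equations}
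\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fundamental solution of a controllable and observable Riccati matrix difference equation is known to be the product of a matrix power and a bounded factor. In this article we remove both hypotheses. For any drift matrix and any positive semi-definite weights, including models with no fixed point, we write the fundamental solution as $\Psi(n)^{-1}E^n\La_n(P)^{-1}$, where $\Psi$ is a matrix polynomial and $\La_n$ is a convergent sequence of affine maps of the initial condition. We determine exactly when the last factor is bounded, when this bound is uniform in the initial condition, and when the polynomial can be dropped, and we compute the optimal uniform constant. For detectable models, each noise-free Jordan block of size $m$ on the unit circle produces singular values of order $n^{-1},n^{-3},\ldots,n^{-(2m-1)}$. We obtain the exact growth order of the fundamental solution whenever the model is detectable or the initial condition is positive definite. An example shows that when both conditions fail there may be no exponential rate at all.

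\medskip
\emph{Keywords}: Riccati matrix difference equations, Floquet theory, Gramian matrix, strong solution, Kalman filter stability, Hilbert matrix.

\medskip
\emph{Mathematics Subject Classification}: 15A24, 39A06, 93B07, 93E11.
\end{abstract}

\section{Introduction}

Riccati difference equations propagate the error covariance of the Kalman filter and the value function of the linear-quadratic regulator. Their stability is governed by a directed product of closed loop matrices. Del Moral and Horton~\cite{dh} showed that, for controllable and observable models, this product is the power of a single matrix times a uniformly bounded factor. The continuous time counterpart is due to Bishop and Del Moral~\cite{bd}, and we refer to~\cite{dnr} for the role of these products in ensemble Kalman filtering.

The purpose of this article is to find the form that this Floquet-type representation takes when no assumption is made on the model. There are two obstacles. Without detectability, the Riccati map may have no fixed point around which to expand. Moreover, noise-free modes on the unit circle, such as constant biases, polynomial trends and seasonal components, are forgotten at rates that no matrix power can reproduce. Theorem~\ref{theo-1} shows that a single polynomial factor is the only correction required. Theorem~\ref{theo-2} gives the corresponding normal form for detectable models, and Theorem~\ref{theo-3} provides exact rates together with a counterexample that marks the limits of such representations.

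Several parts of this picture are already known. For detectable models with no noise-free mode on the unit circle, our formula reduces to that of~\cite{dh}, and its boundedness for a fixed initial condition is a discrete analogue of results of Callier, Winkin and Willems~\cite{cww}. Convergence of the Riccati flow in the presence of such modes was studied by de Souza, Gevers and Goodwin~\cite{sgg} and by Callier and Winkin~\cite{cw}. Rawlings, Quah and M\"uller~\cite{rqm} recently characterised the models and initial conditions for which the product tends to zero, without giving rates. Upper bounds of order $1/n$ along the times $n=2^k$ are familiar from the analysis of doubling algorithms in the critical case~\cite{cc,hl}, and Kuo, Lin and Shieh~\cite{kls} derive asymptotics of the related Riccati flows from the Hamiltonian Jordan form. Thus the order $1/n$ is not new in itself. To our knowledge, the factorisation for arbitrary models, the sharpness statements attached to it, the normal form with its full list of exponents and the classification of rates have not appeared before.

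The remainder of this section contains the notation and the main statements. Section~\ref{sec-prelim} collects results on Gramians and unimodular eigenvalues. The representation is constructed in section~\ref{sec-floquet}, and the uniform estimates are proved in section~\ref{sec-unif}. Section~\ref{sec-crit} deals with the polynomial factor and section~\ref{sec-rates} with the exact rates.

\subsection{Riccati maps and Riccati matrix products}

We write $\Ma_r$ for the real $(r\times r)$-matrices and $\Sa^0_r$ for the symmetric positive semi-definite ones, with the L\"owner order. A prime denotes transposition, a star conjugate transposition, $\rho$ the spectral radius and $\Vert\cdot\Vert$ the Euclidean or spectral norm. Spaces are complexified when eigenvectors are needed. For nonnegative numbers or matrices, $a_n\asymp b_n$ means that $c^{-1}b_n\leq a_n\leq c\,b_n$ for all large $n$. Constants $c>0$ and $\theta\in(0,1)$ may change from line to line and never depend on time. We call a sequence of invertible matrices \emph{tame} if both it and the sequence of its inverses are bounded.

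A \emph{model} is any triple $(A,R,S)\in\Ma_r\times\Sa^0_r\times\Sa^0_r$. For $P\in\Sa^0_r$ we set
$$
\Phi(P):=A(I+PS)^{-1}PA'+R,\qquad \Ea(P):=A(I+PS)^{-1},\qquad \Fa(P):=S(I+PS)^{-1}.
$$
Let $\Phi_n$ be the $n$-th iterate of $\Phi$. The Riccati matrix products and their Gramians are
$$
\Ea_n(P):=\Ea(\Phi_{n-1}(P))\cdots\Ea(\Phi(P))\,\Ea(P),\qquad
\Ga_n(P):=\sum_{0\leq k<n}\Ea_k(P)'\Fa(\Phi_k(P))\Ea_k(P),
$$
with $\Ea_0(P)=I$. The unobservable and controllable subspaces are
$$
\Na:=\bigcap_{k\geq0}\ker(SA^k),\qquad \Ca:=\sum_{k\geq0}\Ran(A^kR),
$$
and $\Xa_-$ is the spectral subspace of $A$ for the open unit disc. The model is observable if $\Na=\{0\}$, detectable if $\Na\subset\Xa_-$, controllable if $\Ca=\RR^r$ and stabilisable if $\Ca+\Xa_-=\RR^r$. The observability index $\nu$ is the least $n$ with $\bigcap_{k<n}\ker(SA^k)=\{0\}$. Thus $\nu\leq r$ for observable models, and $\nu=\infty$ otherwise.

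We use the following result of~\cite{sgg}: a detectable model has a unique fixed point $P_\infty=\Phi(P_\infty)\in\Sa^0_r$ with $\rho(\Ea(P_\infty))\leq1$, called the strong solution. In this notation, Theorem~1.3 of~\cite{dh} states that for controllable and observable models
\begin{equation}\label{dh-form}
\Ea_n(P)=\Ea(P_\infty)^n\,\bigl(I+(P-P_\infty)\Ga_n(P_\infty)\bigr)^{-1},
\end{equation}
and that the last factor is bounded uniformly over $P\in\Sa^0_r$ and $n\geq r$.

\subsection{Critical blocks and admissible initial conditions}

Our results are expressed in terms of the $A$-invariant subspace
$$
\Va:=\Na+\Ca+\Xa_-.
$$
The eigenvalues of the map induced by $A$ on $\RR^r/\Va$ have modulus at least one. Its complex Jordan blocks with unimodular eigenvalue are called the \emph{critical blocks}. We denote their eigenvalues by $\lambda_1,\ldots,\lambda_p$ and their sizes by $m_1,\ldots,m_p$, and we set
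$$
\kappa:=\sum_{1\leq j\leq p}m_j^2,\qquad \Da:=\{P\in\Sa^0_r~:~\Ran P+\Va=\RR^r\}.
$$
The set $\Da$ always contains every positive definite matrix. For stabilisable models we have $\kappa=0$ and $\Da=\Sa^0_r$.

To measure how far a matrix $P$ is from belonging to $\Da$, for integers $d\geq-1$ we define
$$
\Va_d:=\{x~:~\dist(A^nx,\Va)=O(n^d)\},\qquad \Ka_d(P):=\ker P\cap\Va_d^\perp.
$$
We have $\Va_{-1}=\Va$, so that $P\in\Da$ if and only if $\Ka_{-1}(P)=\{0\}$. The space $\Va_r^\perp$ is $A'$-invariant, and the eigenvalues of $A'$ on it have modulus greater than one. When $\Ka_r(P)=\{0\}$, we let $d(P)$ be the least $d$ with $\Ka_d(P)=\{0\}$. Otherwise we consider the exponentially growing sequence
$$
\beta_n(P):=\max\bigl\{\Vert (A')^n\xi\Vert~:~\xi\in\Va_r^\perp,~\Vert\xi\Vert=1,~P(A')^n\xi=0\bigr\}.
$$

Finally, an operator $M$ with unimodular spectrum can be written as $M=Ue^N$, where $U$ is diagonalisable, $N$ is nilpotent and $UN=NU$. A \emph{chain basis} for $M$ is a basis $(e_{j,i})$ such that
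\begin{equation}\label{chain}
Ue_{j,i}=\lambda_j\,e_{j,i},\qquad Ne_{j,i}=i\,e_{j,i-1}\qquad(0\leq i<m_j).
\end{equation}
Here $j$ labels the Jordan blocks of $M$, which in all our applications are the critical blocks. The vectors $v_j:=e_{j,0}$ are eigenvectors. Given a Hermitian matrix $F$, we call the basis \emph{$F$-normalised} if $v_j^*Fv_l=\delta_{jl}$ whenever $\lambda_j=\lambda_l$.

\subsection{Statement of the main results}

\begin{theo}[Floquet-type representation]\label{theo-1}
For any model there exist a matrix $E\in\Ma_r$, a polynomial $\Psi$ with coefficients in $\Ma_r$ and affine maps $\La_n:\Sa^0_r\to\Ma_r$, converging to an affine map $\La_\infty$, with the following properties. For any $n\geq0$ and $P\in\Sa^0_r$ the matrices $\Psi(n)$ and $\La_n(P)$ are invertible and
\begin{equation}\label{floquet}
\Ea_n(P)=\Psi(n)^{-1}\,E^n\,\La_n(P)^{-1}.
\end{equation}
\begin{enumerate}
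\item[(i)] We have $\sup_n\Vert\La_n(P)^{-1}\Vert<\infty$, or equivalently $\La_\infty(P)$ is invertible, if and only if $P\in\Da$.
\item[(ii)] The polynomial $\det\Psi$ has degree $\kappa$, and $\Psi=I$ when $\kappa=0$. When $\kappa>0$ and $P\in\Da$, there is no representation $\Ea_n(P)=Z_nB^nK_n$ with a constant matrix $B$ and tame sequences $Z_n,K_n$.
\item[(iii)] Let $S\neq0$, $Q\in\Sa^0_r$ and $m\geq1$. Then
$$
\iota(Q,m):=\sup_{P\geq Q}\,\sup_{n\geq m}\Vert\La_n(P)^{-1}\Vert<\infty
\quad\Longleftrightarrow\quad Q\in\Da~\mbox{ and }~m\geq\nu.
$$
For any $n\geq\nu$, with $M=\La_n(Q)^{-1}$ and $G=\Ga_n(Q)$, we have
\begin{equation}\label{best}
\sup_{P\geq Q}\Vert\La_n(P)^{-1}\Vert=\frac12\max_{\Vert x\Vert=\Vert y\Vert=1}
\Bigl(y'Mx+\Vert G^{1/2}x\Vert\,\Vert G^{-1/2}M'y\Vert\Bigr).
\end{equation}
\end{enumerate}
If the model is detectable then $E=\Ea(P_\infty)$. If in addition $\kappa=0$, then $\La_n(P)=I+(P-P_\infty)\Ga_n(P_\infty)$.
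\end{theo}

The proof occupies sections~\ref{sec-floquet}--\ref{sec-crit}. The case $S=0$ left out of (iii) is trivial, since then $\Ea_n(P)=A^n$.

Taking $Q=0$ in (iii), we see that the bound is uniform over the whole of $\Sa^0_r$ precisely for observable and stabilisable models, and precisely from time $\nu$ onwards. This contains the theorem of~\cite{dh}, whose optimal constant is given by \eqref{best} with $G=\Ga_n(0)$ and $M=I+P_\infty G$. For an arbitrary observable model, $Q\in\Da$ and $n\geq\nu$, formula \eqref{id-phi} below yields the Lipschitz estimate
$$
\Vert\Phi_n(P_1)-\Phi_n(P_2)\Vert\leq\iota(Q,\nu)^2\,\Vert\Psi(n)^{-1}E^n\Vert^2\,\Vert P_1-P_2\Vert\qquad(P_1,P_2\geq Q).
$$

Now suppose that the model is detectable, and set $F=\Fa(P_\infty)$. By Lemma~\ref{lem-strong}, the unimodular part of $E$ consists of the critical blocks and has an $F$-normalised chain basis. We define commuting matrices $D$ and $E_\circ$ by
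$$
De_{j,i}=(2i+1)\,e_{j,i},\qquad E_\circ e_{j,i}=\lambda_j\,e_{j,i},
$$
and by $D=0$ and $E_\circ=E$ on the stable spectral subspace of $E$.

\begin{theo}[Normal form]\label{theo-2}
For a detectable model there are complex matrices $Z_n\to I$ such that, for any $P\in\Da$ and all large $n$,
\begin{equation}\label{normal}
\Ea_n(P)=Z_n\;n^{-D}E_\circ^n\;K_n(P),
\end{equation}
where $K_n(P)$ converges to an invertible matrix. In addition,
\begin{equation}\label{cov}
\Phi_n(P)=P_\infty+\frac1n\sum_{1\leq j\leq p}m_j^2\;v_jv_j^*+O(n^{-2}).
\end{equation}
\end{theo}

The proof is given in section~\ref{sec-crit}. By \eqref{normal}, a critical block of size $m$ contributes singular values of exact order $n^{-1},n^{-3},\ldots,n^{-(2m-1)}$, and the remaining singular values are exponentially small. Notice that $E^n$ grows like $n^{m-1}$ on the same block.

It is natural to ask whether a representation with tame outer factors persists for $P\notin\Da$, once its middle factor is allowed to depend on $P$. Our last theorem, proved in section~\ref{sec-rates}, shows that this is true for detectable models and false in general.

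\begin{theo}[Exact rates]\label{theo-3}\
\begin{enumerate}
\item[(i)] For any model and any $P\in\Da$ we have
$$
\Vert\Ea_n(P)\Vert\asymp
\begin{cases}
\Vert E^n\Vert,\mbox{ with }\rho(E)<1,&\mbox{if the model is detectable and }\kappa=0,\\
1/n&\mbox{if the model is detectable and }\kappa>0,\\
\Vert A^n|_{\Na}\Vert&\mbox{if the model is not detectable.}
\end{cases}
$$
\item[(ii)] For a detectable model and $P\in\Sa^0_r\setminus\Da$, there are diagonal matrices $B_P$ and $D_P$, with nonnegative and integer entries respectively, and tame sequences $Z_n,K_n$ such that $\Ea_n(P)=Z_n\,n^{D_P}B_P^n\,K_n$ for all large $n$. Moreover,
$$
\Vert\Ea_n(P)\Vert\asymp
\begin{cases}
n^{d(P)}&\mbox{if }\Ka_r(P)=\{0\},\\
\beta_n(P)&\mbox{otherwise.}
\end{cases}
$$
\item[(iii)] There are a non-detectable model with $r=4$ and a matrix $P\in\Sa^0_r\setminus\Da$ for which $\Vert\Ea_n(P)\Vert^{1/n}$ does not converge. In particular, $\Ea_n(P)$ is not of the form $Z_nB^nK_n$, even if $Z_n^{\pm1}$ and $K_n^{\pm1}$ are allowed to grow subexponentially.
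\end{enumerate}
\end{theo}

These rates give a quantitative form of the criterion of~\cite{rqm}, which in our notation says that $\Ea_n(P)\to0$ if and only if the model is detectable and $P\in\Da$. For non-detectable models and $P\notin\Da$, formula \eqref{floquet} remains valid but we do not give a general rate.

\section{Some preliminary results}\label{sec-prelim}

Let $\widehat\Phi$ be the Riccati map of the dual model $(A',S,R)$. We set $W_n:=\widehat\Phi_n(0)$ and $\Ha(P,W):=W(I+PW)^{-1}$. For any model the maps $\Phi_n$ are monotone, and for any $P,Q\in\Sa^0_r$ we have
\begin{align}
\Phi_n(P)-\Phi_n(Q)&=\Ea_n(P)(P-Q)\Ea_n(Q)',\label{id-phi}\\
\Ea_n(Q)&=\Ea_n(P)\bigl(I+(P-Q)\Ga_n(Q)\bigr),\label{id-E}\\
\Ga_n(P)&=\Ha(P,W_n).\label{id-G}
\end{align}
For positive definite $P,Q,R,S$ these facts are in~\cite{dh}: see Lemmas~2.2, 2.4 and~5.2 there, and let $Q\to0$ in the duality formula of Theorem~1.1 there. The general case follows by continuity. From \eqref{id-G} we obtain
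\begin{equation}\label{id-L}
I+(P-Q)\Ga_n(Q)=(I+PW_n)(I+QW_n)^{-1}.
\end{equation}
This matrix is therefore always invertible, and
\begin{equation}\label{id-inv}
\begin{aligned}
\bigl(I+(P-Q)\Ga_n(Q)\bigr)^{-1}&=I+(Q-P)\Ga_n(P),\\
\Ga_n(Q)\bigl(I+(P-Q)\Ga_n(Q)\bigr)^{-1}&=\Ga_n(P).
\end{aligned}
\end{equation}
We also use the elementary formulae
\begin{equation}\label{id-F}
\Fa(P)=S^{1/2}(I+S^{1/2}PS^{1/2})^{-1}S^{1/2},\qquad \Ea(P)=A-AP\Fa(P).
\end{equation}
Completing the square gives
\begin{equation}\label{var-H}
x'\Ha(P,W)x=\min_w\bigl\{\Vert w\Vert^2+(x+P^{1/2}w)'W(x+P^{1/2}w)\bigr\},
\end{equation}
and by induction the usual control interpretation
\begin{equation}\label{var-W}
x'W_nx=\min\Bigl\{\sum_{k<n}\bigl(x_k'Sx_k+\Vert w_k\Vert^2\bigr)~:~x_0=x,~x_{k+1}=Ax_k+R^{1/2}w_k\Bigr\}.
\end{equation}
In particular, $\ker\Ga_n(P)=\ker W_n=\bigcap_{k<n}\ker(SA^k)$.

The next computation is classical in polynomial and trigonometric regression. Given a chain basis, we set $\Delta_ne_{j,i}:=n^ie_{j,i}$, so that
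\begin{equation}\label{scale}
e^{kN}\Delta_n^{-1}=\Delta_n^{-1}e^{(k/n)N}.
\end{equation}
We denote by $\HH_m:=(1/(i+l+1))_{0\leq i,l<m}$ the Hilbert matrix, and we set $\HH:=\bigoplus_j\HH_{m_j}>0$.

\begin{lem}\label{lem-scale}
Let $M$ have unimodular spectrum. In an $F$-normalised chain basis we have
$$
\frac1n\,\Delta_n^{-1}\Bigl(\sum_{k<n}(M^k)^*FM^k\Bigr)\Delta_n^{-1}=\HH+O(1/n).
$$
\end{lem}
\begin{proof}
By \eqref{chain}, $n^{-i}M^ke_{j,i}=\lambda_j^k(k/n)^iv_j+O(1/n)$ uniformly in $0\leq k\leq n$. Up to $O(1/n)$, the entry with indices $(j,i)$ and $(l,h)$ is thus
$$
v_j^*Fv_l\;\frac1n\sum_{k<n}(\lambda_l/\lambda_j)^k(k/n)^{i+h}.
$$
If $\lambda_j=\lambda_l$, this Riemann sum equals $\delta_{jl}/(i+h+1)+O(1/n)$. Otherwise it is $O(1/n)$ by summation by parts.
\end{proof}

\begin{prop}\label{prop-gram}
For any model and any $P\in\Sa^0_r$ we have
$$
1+\Vert\Ga_n(P)\Vert\asymp
\begin{cases}
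1&\mbox{if }P\in\Da,\\
n^{2d(P)+1}&\mbox{if }P\notin\Da\mbox{ and }\Ka_r(P)=\{0\},\\
\beta_n(P)^2&\mbox{if }\Ka_r(P)\neq\{0\}.
\end{cases}
$$
\end{prop}
\begin{proof}
Define $O_n\in\Sa^0_r$ by $x'O_nx=\sum_{k<n}\dist(A^kx,\Va)^2$. We first show that
\begin{equation}\label{W-O}
I+W_n\asymp I+O_n.
\end{equation}
The forms $W_n$ and $O_n$ factor through $\RR^r/\Na$, so for this step we may assume that $\Na=\{0\}$. Any trajectory in \eqref{var-W} satisfies $x_k-A^kx\in\Va$. Since $\Va=\Ca+\Xa_-$, there is a matrix $K$ such that the restriction of $A+R^{1/2}K$ to $\Va$ is stable. Take $w_k=Kx_k$. The orthogonal projection of $x_k$ on $\Va$ then solves a stable linear recursion with a forcing term of size $O(\dist(A^kx,\Va))$. Young's convolution inequality gives $\sum_{k<n}\Vert x_k\Vert^2\leq c\,x'(I+O_n)x$, and so $W_n\leq c\,(I+O_n)$. Conversely, by observability every trajectory satisfies
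$$
\dist(A^kx,\Va)^2\leq\Vert x_k\Vert^2\leq c\sum_{k\leq l<k+r}\bigl(x_l'Sx_l+\Vert w_l\Vert^2\bigr),
$$
whence $O_{n-r}\leq c\,W_n$. Since $\dist(Ay,\Va)\leq\Vert A\Vert\dist(y,\Va)$, we also have $I+O_n\leq c\,(I+O_{n-r})$. This proves \eqref{W-O}.

By \eqref{var-H}, the matrix $\Ha(P,I+W_n)=(P+(I+W_n)^{-1})^{-1}$ dominates both $\Ga_n(P)$ and $(I+P)^{-1}$. It is at most $c\,(I+\Ga_n(P))$, because $\Vert x+P^{1/2}w\Vert^2\leq2\Vert x\Vert^2+2\Vert P\Vert\Vert w\Vert^2$. Therefore
$$
\bigl(1+\Vert\Ga_n(P)\Vert\bigr)^{-1}\asymp\min_{\Vert\xi\Vert=1}q_n(\xi),\qquad
q_n(\xi):=\xi'P\xi+\xi'(I+O_n)^{-1}\xi.
$$
Complete a basis of $\Va$ with lifts of a chain basis of the unimodular part of $\RR^r/\Va$ and lifts of a basis of its expanding part, on which $A$ acts as a matrix $A_+$ with $\rho(A_+^{-1})<1$. In these coordinates, Lemma~\ref{lem-scale} with $F=I$ gives, uniformly in $x$,
$$
x'(I+O_n)x\asymp\Vert x_{\Va}\Vert^2+\sum_{j,i}n^{2i+1}|x_{j,i}|^2+\Vert A_+^nx_+\Vert^2.
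$$
In the dual coordinates we thus have
$$
q_n(\xi)\asymp\xi'P\xi+\Vert\xi_{\Va}\Vert^2+\sum_{j,i}n^{-2i-1}|\xi_{j,i}|^2+\Vert(A')^{-n}\xi_+\Vert^2,
$$
where $\xi_+\in\Va_r^\perp$ and the inverse is taken on that space. The space $\Va_d^\perp$ is defined by the equations $\xi_{\Va}=0$ and $\xi_{j,i}=0$ for $i\leq d$. Hence $q_n(\xi)\geq c^{-1}\dist(\xi,\Ka_{-1}(P))^2$, and for $d\geq0$
$$
q_n(\xi)\geq c^{-1}n^{-2d-1}\dist(\xi,\Ka_d(P))^2,\qquad
q_n(\eta)\leq c\,n^{-2d-1}\Vert\eta\Vert^2\quad\mbox{for }\eta\in\Ka_{d-1}(P).
$$
This settles the first two cases.

In the third case, $\beta_n(P)^{-1}$ is the minimum of $\Vert(A')^{-n}\eta\Vert$ over the unit vectors of $\Ka_r(P)$. It is $O(\theta^n)$, and $\min_{\Vert\xi\Vert=1} q_n(\xi)\leq c\,\beta_n(P)^{-2}$. For the reverse bound, write $\xi=\eta+\zeta$, where $\eta$ is the orthogonal projection of $\xi$ on $\Ka_r(P)$. Since $\xi_+=\eta+\zeta_+$ and $\Vert\zeta\Vert^2\leq c\,n^{2r+1}q_n(\xi)$, we find that
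$$
\beta_n(P)^{-1}\Vert\xi\Vert\leq\Vert(A')^{-n}\xi_+\Vert+c\,\theta^n\Vert\zeta\Vert\leq c\,q_n(\xi)^{1/2}.
$$
This completes the proof.
\end{proof}

\begin{lem}\label{lem-strong}
For a detectable model, let $E=\Ea(P_\infty)$ and $F=\Fa(P_\infty)$, and let $\Pi$ be the spectral projector of $E$ for the unit circle. Then $P_\infty\Pi'=0$. The Jordan blocks of $E$ on $\Ran\Pi$ are the critical blocks, and they admit an $F$-normalised chain basis.
\end{lem}
\begin{proof}
By \eqref{id-F}, $\ker F=\ker S$ and $E=A$ on this space. By detectability, it contains no eigenvector of $E$ with unimodular eigenvalue. Thus $F$ is positive definite on each unimodular eigenspace. Order the chains of each eigenvalue by decreasing length, apply the Gram--Schmidt procedure to their eigenvectors, and perform the same linear combinations on the other vectors of the chains. This produces an $F$-normalised chain basis.

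Since $A'=(I+SP_\infty)E'$, the fixed point equation reads
\begin{equation}\label{fixed}
P_\infty=EP_\infty A'+R=EP_\infty E'+\Sigma,\qquad\Sigma:=R+EP_\infty SP_\infty E'.
\end{equation}
It follows that $\sum_kE^k\Sigma(E')^k\leq P_\infty$. For $\xi\in\Ua:=\Ran\Pi'$, the sequence $\Sigma^{1/2}(E')^k\xi$ therefore tends to zero. It obeys a linear recurrence with unimodular characteristic roots, so it vanishes identically. As $E'\Ua=\Ua$, we deduce that $R\,\Ua=SP_\infty\Ua=\{0\}$ and that $A'=E'$ on $\Ua$.

Consequently $\Ua\subset\Ua_0$, where $\Ua_0$ is the unimodular spectral subspace of $A'$ restricted to $\Ca^\perp$. Since $\Va=\Ca+\Xa_-$, the Jordan blocks of $A'$ on $\Ua_0$ are the critical blocks. By \eqref{fixed} we have $EP_\infty=P_\infty(A'|_{\Ua_0})^{-1}$ on $\Ua_0$. Thus $P_\infty\Ua$ and $P_\infty\Ua_0$ are $E$-invariant subspaces of $\Ran\Pi$. The first lies in $\ker S$, so it contains no eigenvector and is zero. This shows that $P_\infty\Pi'=0=\Pi P_\infty$, and hence $P_\infty\Ua_0=\Pi P_\infty\Ua_0=\{0\}$. It follows that $E'=(I+SP_\infty)^{-1}A'=A'$ on $\Ua_0$, and so $\Ua_0=\Ua$.
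\end{proof}

\section{Floquet-type formulae}\label{sec-floquet}

In this section we construct the representation \eqref{floquet} and prove part (i) of Theorem~\ref{theo-1}.

Let $\Na_1$ be the spectral subspace of $A|_{\Na}$ for the eigenvalues of modulus at least one. In the decomposition $\RR^r=\Na_1\oplus\Na_1^\perp$ we have
$$
A=\begin{pmatrix}A_1&A_{12}\\0&\bar A\end{pmatrix},\qquad
R=\begin{pmatrix}*&*\\ {*}&\bar R\end{pmatrix},\qquad S=0\oplus\bar S.
$$
A bar always refers to the reduced model $(\bar A,\bar R,\bar S)$. Its subspaces $\bar\Na$ and $\bar\Va$ are $\Na/\Na_1$ and $\Va/\Na_1$, so it is detectable and has the same critical blocks. Let $\bar P$ be its strong solution, $\bar E=\bar\Ea(\bar P)$ and $\bar F=\bar\Fa(\bar P)$. With $\bar\Pi_\lambda$ the spectral projectors of $\bar E$, we set
$$
\bar\Pi:=\sum_{|\lambda|=1}\bar\Pi_\lambda,\qquad \bar F_\circ:=\sum_{|\lambda|=1}\bar\Pi_\lambda^*\,\bar F\,\bar\Pi_\lambda.
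$$
On matrices of the form $\bar\Pi_\lambda^*Y\bar\Pi_\mu$, the map $Y\mapsto Y-\bar E'Y\bar E$ has the single eigenvalue $1-\lambda^*\mu$. Since $\rho(\bar E)\leq1$, this vanishes only when $\lambda=\mu$ is unimodular. Hence the equation
\begin{equation}\label{stein}
\bar Y-\bar E'\bar Y\bar E=\bar F-\bar F_\circ
\end{equation}
has a unique solution with $\bar\Pi_\lambda^*\bar Y\bar\Pi_\lambda=0$ for all $|\lambda|=1$. By uniqueness it is real and symmetric. We set
$$
P_\star:=0\oplus\bar P,\qquad F:=0\oplus\bar F,\qquad F_\circ:=0\oplus\bar F_\circ,\qquad Y:=0\oplus\bar Y,\qquad G_n:=\Ga_n(P_\star).
$$
The matrix $P_\star$ need not be a fixed point, and its orbit may be unbounded. The next lemma shows that it can nevertheless replace one.

\begin{lem}\label{lem-ref}
There are a block upper triangular matrix $E$ with diagonal blocks $(A_1,\bar E)$ and a convergent sequence of block upper triangular matrices $T_n$ with diagonal blocks $(I,I)$ such that
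$$
\Ea_n(P_\star)=E^nT_n,\qquad G_n=\sum_{k<n}(E^k)'FE^k=0\oplus\bar G_n,
$$
where $\bar G_n:=\sum_{k<n}(\bar E^k)'\bar F\bar E^k$.
\end{lem}
\begin{proof}
Block multiplication, the formula $\Phi(P)=AP\Ea(P)'+R$ and an induction show that $\Fa(\Phi_n(P_\star))=F$ and
$$
\Phi_n(P_\star)=\begin{pmatrix}*&\Theta_n\\ \Theta_n'&\bar P\end{pmatrix},\qquad
\Ea(\Phi_n(P_\star))=\begin{pmatrix}A_1&A_{12}(I+\bar P\bar S)^{-1}-A_1\Theta_n\bar F\\0&\bar E\end{pmatrix},
$$
where $\Theta_0=0$ and $\Theta_{n+1}=A_1\Theta_n\bar E'+\Theta_1$. We have $\bar P\bar\Pi'=0$ by Lemma~\ref{lem-strong}. Since $\Phi_n(P_\star)\geq0$, this forces $\Theta_n\bar\Pi'=0$, and in particular $\Theta_n\bar F_\circ=0$.

Write $\uu(X):=\left(\begin{smallmatrix}I&X\\0&I\end{smallmatrix}\right)$. The upper right block of $\uu(-\Theta_{n+1}\bar Y)\,\Ea(\Phi_n(P_\star))\,\uu(\Theta_n\bar Y)$ is
$$
A_1\Theta_n(\bar Y-\bar E'\bar Y\bar E-\bar F)+A_{12}(I+\bar P\bar S)^{-1}-\Theta_1\bar Y\bar E.
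$$
By \eqref{stein} the first term is $-A_1\Theta_n\bar F_\circ=0$. The product is therefore a matrix $\widetilde E$ that does not depend on $n$, and
$$
\Ea_n(P_\star)=\uu(\Theta_n\bar Y)\,\widetilde E^n,\qquad \Theta_n=\sum_{k<n}A_1^k\,\Theta_1(\bar E')^k.
$$
Let $\pi$ be the spectral projector of $A_1$ for the unit circle. Since $\Theta_1\bar\Pi'=0$, we have $\Theta_1(\bar E')^k=O(\theta^k)$, so the series $\Theta:=\sum_{k\geq0}\pi A_1^k\Theta_1(\bar E')^k$ converges. Moreover, $(I-\pi)A_1^{-k}=O(\theta^k)$, and hence
$$
A_1^{-n}(\Theta_n-\Theta)=\sum_{k<n}(I-\pi)A_1^{k-n}\Theta_1(\bar E')^k-\sum_{k\geq n}\pi A_1^{k-n}\Theta_1(\bar E')^k
$$
is exponentially small. Set $E:=\uu(\Theta\bar Y)\,\widetilde E\,\uu(-\Theta\bar Y)$. Using $\uu(X)E^n=E^n\,\uu(A_1^{-n}X\bar E^n)$, we obtain $\Ea_n(P_\star)=E^nT_n$ with
$$
T_n:=\uu\bigl(\Theta\bar Y+A_1^{-n}(\Theta_n-\Theta)\bar Y\bar E^n\bigr).
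$$
This sequence converges because $\bar E^n$ grows at most polynomially. The formula for $G_n$ follows from the triangular structure.
\end{proof}

We now extract the polynomial factor. Let $\Pi_\lambda$ be the spectral projectors of $E$ and let $\Pi:=\sum_{|\lambda|=1}\Pi_\lambda$. These matrices are block upper triangular with lower blocks $\bar\Pi_\lambda$ and $\bar\Pi$, so that $F_\circ=\sum_{|\lambda|=1}\Pi_\lambda^*F\Pi_\lambda$. We factorise $E$ into commuting real matrices,
$$
E=e^NUE_h,\qquad U:=I-\Pi+\sum_{|\lambda|=1}\lambda\,\Pi_\lambda,\qquad E_h:=\Pi+E(I-\Pi),
$$
where $N=N\Pi$ is nilpotent. For a parameter $a>0$ we define
\begin{align*}
J&:=a\Bigl((I-\Pi)'(I-\Pi)+\sum_{|\lambda|=1}\Pi_\lambda^*\Pi_\lambda\Bigr)>0,\\
\omega(n)&:=J+\sum_{k<n}e^{kN'}F_\circ\,e^{kN}-e^{nN'}\Pi'Y\Pi\,e^{nN},\qquad
\Omega_n:=(U^n)'\omega(n)\,U^n.
\end{align*}
Since $N$ is nilpotent, $\omega$ is a polynomial. By \eqref{stein},
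$$
G_n=\sum_{k<n}e^{kN'}F_\circ\,e^{kN}+Y-(E^n)'YE^n.
$$
As $U'JU=J$ and $U'F_\circ U=F_\circ$, this gives
\begin{equation}\label{Omega}
\Omega_n=V_n+G_n,\qquad V_n:=J-Y+\bigl((E^n)'YE^n-(E^n\Pi)'YE^n\Pi\bigr).
\end{equation}
The term in brackets only involves the lower blocks $\bar E$, $\bar\Pi$ and $\bar Y$, so it is exponentially small. It does not depend on $a$, and we fix $a$ so large that $V_n\geq I$ for every $n\geq0$. Then $\Omega_n\geq I$, and $V_n\to V:=J-Y$. We can now define the invertible matrices
\begin{equation}\label{def-L}
\Psi(n):=e^{nN}J^{-1}\omega(n)\,e^{-nN},\qquad
\La_n(P):=\bigl(I+(P-P_\star)G_n\bigr)T_n^{-1}\Omega_n^{-1}J.
\end{equation}

\begin{proof}[Proof of \eqref{floquet} and of Theorem~\ref{theo-1}(i)]
We have $J\Pi=\Pi'J$ and $\omega(n)-J=\Pi'(\omega(n)-J)\Pi$. Hence $J^{-1}\omega(n)$ commutes with $\Pi$ and is the identity on $\ker\Pi$, and the same is true of $\Psi(n)$. In particular, $J^{-1}\omega(n)$ commutes with $E_h$. Using $U^{-1}J^{-1}=J^{-1}U'$, we find that
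$$
\Psi(n)E^n=e^{nN}E_h^n\,J^{-1}\omega(n)\,U^n=E^nJ^{-1}\Omega_n.
$$
Together with \eqref{id-E} and Lemma~\ref{lem-ref}, this yields
\begin{equation}\label{floquet-2}
\Ea_n(P)=E^n\,\Omega_n^{-1}J\,\La_n(P)^{-1}=\Psi(n)^{-1}E^n\La_n(P)^{-1}.
\end{equation}
The sequence $(V+G_n)^{-1}$ is non-increasing, and it is within $\Vert V_n-V\Vert$ of $\Omega_n^{-1}$. Thus $\Omega_n^{-1}$ converges, and so does $G_n\Omega_n^{-1}=I-V_n\Omega_n^{-1}$. Since $G_nT_n=G_n$, the affine maps
$$
\La_n(P)=\bigl(T_n^{-1}\Omega_n^{-1}+(P-P_\star)G_n\Omega_n^{-1}\bigr)J
$$
converge. By \eqref{id-inv} we also have
$$
J\La_n(P)^{-1}=V_nT_n\bigl(I+(P_\star-P)\Ga_n(P)\bigr)+\Ga_n(P),\qquad
\Ga_n(P)=G_n\Omega_n^{-1}\,J\La_n(P)^{-1}.
$$
So $\La_n(P)^{-1}$ is bounded if and only if $\Ga_n(P)$ is. By Proposition~\ref{prop-gram}, this happens exactly when $P\in\Da$.

If $\kappa=0$, then $\bar\Pi=0$ by Lemma~\ref{lem-strong}, so that $\omega(n)=\Omega_n=J$ and $\Psi=I$. If the model is detectable, then $\Na_1=\{0\}$, $P_\star=P_\infty$, $E=\Ea(P_\infty)$ and $T_n=I$. This also proves the last two assertions of the theorem.
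\end{proof}

For later use, we note from \eqref{Omega} that the sequence
\begin{equation}\label{tame}
\Omega_n(I+G_n)^{-1}=I+(V_n-I)(I+G_n)^{-1}=\bigl(I+(I-V_n)\Omega_n^{-1}\bigr)^{-1}
\end{equation}
is tame.

\section{Uniform estimates}\label{sec-unif}

\begin{proof}[Proof of Theorem~\ref{theo-1}(iii)]
By \eqref{id-L} and \eqref{def-L}, for any $X\in\Sa^0_r$ we have
$$
\La_n(Q+X)^{-1}=M(I+XG)^{-1},\qquad M=\La_n(Q)^{-1},\quad G=\Ga_n(Q).
$$
Suppose that $n\geq\nu$, so that $G>0$. Then $(I+XG)^{-1}=G^{-1/2}TG^{1/2}$, where $T=(I+G^{1/2}XG^{1/2})^{-1}$ ranges over all matrices $0<T\leq I$. For any vectors $u,v$ we have
$$
\sup_{0<T\leq I}v'Tu=\tfrac12\bigl(v'u+\Vert u\Vert\,\Vert v\Vert\bigr).
$$
Indeed, the matrices $2T-I$ are dense in the symmetric contractions, and some symmetric orthogonal matrix sends the direction of $u$ to that of $v$. Taking $u=G^{1/2}x$ and $v=G^{-1/2}M'y$ gives \eqref{best}. If $Q\in\Da$ and $n\geq m\geq\nu$, then $M$ and $G$ are bounded in $n$ and $G\geq\Ga_m(Q)>0$. Hence $\iota(Q,m)<\infty$.

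If $Q\notin\Da$, then $\iota(Q,m)=\infty$ by part (i). If $1\leq m<\nu$, then $G=\Ga_m(Q)$ is singular, and it is non-zero because $S\neq0$. Choose unit vectors $u,v$ with $Gu=0$ and $Gv=gv$ for some $g>0$, and set $z=v+tu$. Then
$$
(I+zz'G)^{-1}v=v-\frac{g}{1+g}\,z
$$
is unbounded as $t\to\infty$. Since $M$ is invertible, we again have $\iota(Q,m)=\infty$.
\end{proof}

\section{The polynomial factor}\label{sec-crit}

\begin{proof}[Proof of Theorem~\ref{theo-2}]
The model is now detectable. Let $X$ be the matrix whose columns form the $F$-normalised chain basis of $\Ran\Pi$, listed in order of increasing $i$. In this proof $U$ and $N$ denote their matrices in this basis. By \eqref{Omega} and Lemma~\ref{lem-scale},
$$
X^*\Omega_nX=n\,\Delta_nH_n\Delta_n\quad\mbox{with}\quad H_n=\HH+O(1/n).
$$
The spaces $\Ran\Pi$ and $\ker\Pi$ are orthogonal for the form $\Omega_n$, which agrees with $J$ on $\ker\Pi$. Therefore
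\begin{equation}\label{Omega-inv}
\Omega_n^{-1}=\frac1n\,X\Delta_n^{-1}H_n^{-1}\Delta_n^{-1}X^*+(I-\Pi)J^{-1}(I-\Pi)'.
\end{equation}
Using \eqref{scale}, \eqref{tame} and $\sum_{i<m}(2i+1)=m^2$, we deduce that
\begin{equation}\label{key}
\det(I+G_n)\asymp n^\kappa,\qquad
\Vert E^k(I+G_n)^{-1}\Vert\leq c\,(\theta^k+1/n)\quad(0\leq k\leq n).
\end{equation}

In view of \eqref{floquet-2}, to prove \eqref{normal} it suffices to factorise $E^n\Omega_n^{-1}J$. This operator equals $E_\circ^n$ on $\ker\Pi$. On $\Ran\Pi$ its matrix is
\begin{equation}\label{middle}
U^n\,\Bigl(\frac1n\,\Delta_n^{-1}C_n\Delta_n^{-1}\Bigr)X^*JX,\qquad
C_n:=e^NH_n^{-1}\longrightarrow C:=e^N\HH^{-1}.
\end{equation}
We claim that the leading principal minors of $C$ are non-zero. As $C$ is a direct sum over the chains, it is enough to consider one chain, of length $m$. Identify its $i$-th vector with the monomial $t^i$. Then $e^Nf(t)=f(t+1)$ and $(\HH_mf)_i=\int_0^1t^if(t)\,dt$. If the leading minor of order $k$ vanished, there would be a real polynomial $f\neq0$ of degree less than $m$ with $(\HH_mf)_i=0$ for $k\leq i<m$ and $(e^Nf)_i=0$ for $i<k$. The second condition means that $f=(1-t)^kg$ with $\deg g<m-k$. The first then gives
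$$
0=\int_0^1t^kg(t)f(t)\,dt=\int_0^1t^k(1-t)^kg(t)^2\,dt,
$$
which is absurd. This proves the claim.

For large $n$ we can therefore write $C_n=C_n^-C_n^+$, where $C_n^-$ is lower triangular with unit diagonal and $C_n^+$ is upper triangular. These factors converge to those of $C$, which do not couple distinct chains. Now
$$
\frac1n\,\Delta_n^{-1}C_n\Delta_n^{-1}=\bigl(\Delta_n^{-1}C_n^-\Delta_n\bigr)\;n^{-D}\;\bigl(\Delta_nC_n^+\Delta_n^{-1}\bigr).
$$
In both outer factors, an entry that links different values of $i$ is multiplied by a negative power of $n$. An off-diagonal entry that links equal values of $i$ links distinct chains, and so it also tends to zero. Hence the left factor tends to $I$ and the right factor tends to an invertible diagonal matrix. The matrix $U$ is unitary and commutes with $D$. Thus \eqref{normal} follows from \eqref{middle} and Theorem~\ref{theo-1}(i), with $Z_n$ equal to $U^n\Delta_n^{-1}C_n^-\Delta_nU^{-n}$ on $\Ran\Pi$ and to $I$ on $\ker\Pi$.

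In particular $\Ea_n(P)=O(1/n)$ for every $P\in\Da$. By \eqref{id-phi} it is then enough to prove \eqref{cov} for $P=P_\infty+I$. In that case \eqref{id-phi} and \eqref{id-E} give
$$
\Phi_n(P)-P_\infty=E^n(I+G_n)^{-1}(E^n)'=E^n\Omega_n^{-1}(E^n)'+O(n^{-2}),
$$
where we used $(I+G_n)^{-1}-\Omega_n^{-1}=(I+G_n)^{-1}(V_n-I)\Omega_n^{-1}$ together with \eqref{tame} and \eqref{key}. By \eqref{scale} and \eqref{Omega-inv},
\begin{align*}
n\,E^n\Omega_n^{-1}(E^n)'&=XU^n\Delta_n^{-1}\,e^N\HH^{-1}e^{N'}\,\Delta_n^{-1}U^{-n}X^*+O(1/n)\\
&=\sum_j\bigl(\mathbf 1'\HH_{m_j}^{-1}\mathbf 1\bigr)\,v_jv_j^*+O(1/n),
\end{align*}
where $\mathbf 1=(1,\ldots,1)'$. The number $\mathbf 1'\HH_m^{-1}\mathbf 1$ is the value at $(1,1)$ of the reproducing kernel of the polynomials of degree less than $m$ in $L^2[0,1]$. The $i$-th orthonormal Legendre polynomial on $[0,1]$ takes the value $\sqrt{2i+1}$ at $1$, so this number is $m^2$.
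\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-1}(ii)]
We return to an arbitrary model. By \eqref{tame}, and by \eqref{key} applied to the reduced model,
$$
\det\Psi(n)=\det(J^{-1}\Omega_n)\asymp\det(I+G_n)=\det(I+\bar G_n)\asymp n^\kappa.
$$
Thus $\det\Psi$ has degree $\kappa$. We have already seen that $\Psi=I$ when $\kappa=0$.

Let $\sigma(M)$ be the product of the non-zero singular values of $M$. Multiplication by tame sequences does not change its order of magnitude. For any matrix $B$, separating its nilpotent and invertible parts shows that $\sigma(B^n)\asymp b^n$ for some $b>0$. Since $\Psi(n)$ preserves $\Ran\Pi$ and is the identity on $\ker\Pi$, for $P\in\Da$ we have
$$
\sigma(\Ea_n(P))\asymp\sigma(E^n)/\det\Psi(n)\asymp b_0^n\,n^{-\kappa}
$$
for some $b_0>0$. This is of the order $b^n$ only if $\kappa=0$.
\end{proof}

\section{Exact rates}\label{sec-rates}

This section contains the proof of Theorem~\ref{theo-3}.

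\begin{proof}[Proof of (i)]
The two detectable cases follow from Theorem~\ref{theo-2} and Lemma~\ref{lem-strong}. Suppose that the model is not detectable. By \eqref{floquet-2} and \eqref{tame}, $\Ea_n(P)$ is the product of
$$
E^n(I+G_n)^{-1}=\begin{pmatrix}A_1^n&\sum_{k<n}A_1^{n-1-k}E_{12}\,\bar E^k(I+\bar G_n)^{-1}\\[2pt]0&\bar E^n(I+\bar G_n)^{-1}\end{pmatrix}
$$
and a tame sequence, where $E_{12}$ is the upper right block of $E$. Since $\rho(A_1)\geq1$, we have $\max_{k\leq n}\Vert A_1^k\Vert\asymp\Vert A_1^n\Vert\asymp\Vert A^n|_{\Na}\Vert$. By \eqref{key}, the sum $\sum_{k\leq n}\Vert\bar E^k(I+\bar G_n)^{-1}\Vert$ is bounded. The result follows.
\end{proof}

For part (ii), recall that the sequences satisfying a linear recurrence with constant coefficients are stable under sums, products and partial summation.

\begin{lem}\label{lem-lrs}
Let $f_n$ be a vector-valued linear recurrence sequence with $\Vert f_{n+1}\Vert\leq c\,\Vert f_n\Vert$ for all $n$. Then $\Vert f_n\Vert\asymp n^ab^n$ for some integer $a\geq0$ and some $b\geq0$.
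\end{lem}
\begin{proof}
If the recurrence has order $q$, then $g_n:=(f_n,\ldots,f_{n+q-1})$ equals $T^ng_0$ for a companion matrix $T$. The hypothesis gives $\Vert f_n\Vert\asymp\Vert g_n\Vert$, and the Jordan form of $T$ gives the order of $\Vert g_n\Vert$.
\end{proof}

\begin{proof}[Proof of (ii)]
The matrices $P_n:=\Phi_n(P)\leq\Phi_n(P+I)$ are bounded by \eqref{cov}, and hence so are the matrices $\Ea(P_n)$. Set $L_n:=I+(P-P_\infty)G_n$ and $\delta_n:=\det L_n\neq0$, so that $\Ea_n(P)=E^nL_n^{-1}$ by \eqref{id-E}. Using $G_{n+1}=G_n+(E^n)'FE^n$ and \eqref{id-phi}, we see that
$$
\delta_{n+1}/\delta_n=\det\bigl(I+E^nL_n^{-1}(P-P_\infty)(E^n)'F\bigr)=\det\bigl(I+(P_n-P_\infty)F\bigr)
$$
is bounded. By Cramer's rule, $\delta_n$ and $\delta_n\Ea_n(P)$ are linear recurrence sequences. Lemma~\ref{lem-lrs} therefore applies to $\delta_n$ and to each exterior power $\wedge^k(\delta_n\Ea_n(P))$. The norm of $\wedge^k\Ea_n(P)$ is the product of the $k$ largest singular values of $\Ea_n(P)$. Taking successive quotients, we find that each singular value is of exact order $n^ab^n$ for some $a\in\mathbb Z$ and $b\geq0$, with $b=0$ if it eventually vanishes. The singular value decomposition now yields the stated representation.

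To identify the leading rate, we compare the Gramian with the cumulated squared products. A one-sided comparison of this kind is used in~\cite{rqm}. By detectability, there is a matrix $K$ with $\rho(A-KS^{1/2})<1$. By \eqref{id-F} and the boundedness of $P_k$, we have $c^{-1}S\leq\Fa(P_k)\leq S$, and the vectors $x_k=\Ea_k(P)x$ satisfy
$$
x_{k+1}=(A-KS^{1/2})x_k+O(\Vert S^{1/2}x_k\Vert).
$$
Young's inequality gives $\sum_{k\leq n}\Vert x_k\Vert^2\leq c\,x'(I+\Ga_n(P))x$, and the reverse inequality is immediate. Hence
$$
\sum_{k\leq n}\Vert\Ea_k(P)\Vert^2\asymp1+\Vert\Ga_n(P)\Vert.
$$
We know that $\Vert\Ea_n(P)\Vert\asymp n^ab^n$, and Proposition~\ref{prop-gram} gives the order of the right hand side. If this order is $n^{2d(P)+1}$, then $b=1$ and $a=d(P)$. If it is $\beta_n(P)^2$, it grows exponentially, so $b>1$ and the sum is comparable to its last term.
\end{proof}

\begin{proof}[Proof of (iii)]
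Take
$$
A=\operatorname{diag}(2,1,-1,2),\qquad R=0,\qquad S=ss',\qquad P=vv',
$$
with $s=(0,1,3,1)'$ and $v=(1,1,1,0)'$. Here $\Na=\Va$ is the first coordinate axis, so the model is not detectable and $P\notin\Da$. Since $R=0$, we have $\Ea_n(0)=A^n$ and $W_n=\sum_{k<n}A^kss'A^k$. Formula \eqref{id-E} gives
$$
\Ea_n(P)=A^n-\frac{A^nv\;v'W_n}{1+v'W_nv}.
$$
As $v'A^ks=1+3(-1)^k$, we have $v'W_nv\asymp n$ and
$$
v'W_n=\bigl(0,\;O(n),\;O(n),\;2^n-(-2)^n\bigr).
$$
Thus $\Vert\Ea_n(P)\Vert\asymp2^n$ along even times, while $\Vert\Ea_n(P)\Vert\asymp4^n/n$ along odd times. A representation $Z_nB^nK_n$ with subexponential $Z_n^{\pm1}$ and $K_n^{\pm1}$ would force $\Vert\Ea_n(P)\Vert^{1/n}\to\rho(B)$, so none exists.
\end{proof}

\end{document}
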